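\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Low-$x$ evolution of parton densities\\ beyond the next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bessel-like solution of the singlet DGLAP equations with a flat input is
extended, with proved error estimates, to kernels truncated at $L$ loops. At
three loops the parton densities and $F_2$ follow a generalized Bessel function
and then change sign infinitely often as $x\to0$. For $L=4$ and every $L\ge6$
the gluon density is positive at small $x$, and its logarithm grows as
$\ln^{L/(L+1)}(1/x)$. A convergent Bessel series, exact up to power corrections
in $x$, is given for all $L$.
\end{abstract}

\section{Introduction}

The rise of the structure function (SF) $F_2$ measured at HERA \cite{HERA} is
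accounted for by perturbative QCD at the next-to-leading order (NLO) once $Q^2$
exceeds a few GeV$^2$. The singlet evolution kernels are now known well beyond
this order, at three loops (NNLO) \cite{VMV} and, very recently, at four loops
(N$^3$LO) \cite{4loop}.

Global analyses integrate the DGLAP equations \cite{DGLAP} numerically. At small
$x$ they can also be treated analytically. The leading-order (LO) asymptotics was
found in \cite{Rujula}, and Ball and Forte \cite{BF1} recognized it in the data as
double asymptotic scaling (DAS). The second eigenvalue of the kernel, the finite
parts of the anomalous dimensions (ADs) and the NLO Wilson coefficients were added
in \cite{Munich,KP,HT}. The resulting \emph{generalized} DAS approach starts from
\begin{equation}
f_a(x,Q_0^2)=A_a\qquad(a=q,g),\label{flat}
\end{equation}
where $f_a$ is $x$ times the singlet quark or gluon parton distribution function
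(PDF). It expresses $F_2$ through the Bessel functions $I_0$ and $I_1$, up to
corrections that fall only as $\ln^{-1/2}(1/x)$. Illarionov and Kotikov \cite{IK},
following \cite{Cvetic}, showed that this form describes $F_2$ and its slope for
$Q^2\ge2$~GeV$^2$, and down to $0.5$~GeV$^2$ with a ``frozen'' or analytic
\cite{ShiSo} coupling constant.

To our knowledge the approach has not gone past NLO, including in its recent
applications \cite{recent}. Kotikov \cite{Kot12} identified the obstacle as the
double pole of the three-loop AD, and gave a preliminary treatment of BFKL
corrections. The closest other work is \cite{BF2,FRT}, where the leading logarithms
of $1/x$ were included by means of Bessel expansions and saddle points. The
leading-logarithmic kernel is triangular, whereas the complete kernels at different
scales do not commute. It is also known that the three-loop $P_{gg}$ is negative at
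small $x$ \cite{CCSS,VMV}, and that subleading poles are numerically important
\cite{BV}.

Our purpose is to obtain the small-$x$ solution for the complete matrix kernel at
higher orders, with its normalization, its effective slopes and control of the
error. We find a convergent series for every loop order $L$, and closed asymptotic
forms for every $L\ne5$. The results are analytical, and no fit to data is made.
They are stated in Section~2, derived in Section~3 and compared with the known
formulae in Section~4.

\section{Generalized DAS approach at higher orders}

Put $Y=\ln(1/x)$. The main features of the solution at fixed $Q^2>Q_0^2$ and
$Y\to\infty$ are:
\begin{itemize}
\item For $L=1,2$ it is Bessel-like, and the effective slope falls as $Y^{-1/2}$.
\item For $L=3$ it oscillates. No flat, valence-like or Bessel-like input remains
positive, whichever version of the coupling constant is used.
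\item For $L=4$ and $L\ge6$ the gluon density is positive, and its slope falls as
$Y^{-1/(L+1)}$.
\end{itemize}

We work in the $\overline{\rm MS}$ scheme with $f=3,4$ or $5$ flavours, and keep
the singlet part of $F_2$. Hereafter $a_s=\alpha_s/(4\pi)$, $t=\ln(Q^2/Q_0^2)$, a
dot means $d/dt$, and
\[
T_k=\int_0^t a_s^k\,dt',\qquad \tau=T_1,\qquad \kappa=\frac49,\qquad
A_+=A_g+\kappa A_q .
\]
We take $A_q\ge0$ and $A_+>0$. The coupling is any function with
$0<\alpha_s\le1$ and $|\dot a_s|\le{\rm const}\cdot a_s^2$, which allows the
canonical, ``frozen'' and analytic versions. For the canonical LO coupling
$\beta_0\tau=s=\ln[a_s(Q_0^2)/a_s(Q^2)]$, with $\beta_0=11-2f/3$.

The moments $\bm F(\omega)=\int_0^\infty e^{-\omega Y}(f_q,f_g)^T dY$ obey
\begin{equation}
\dot{\bm F}=\gamma\bm F,\qquad \gamma=\sum_{k=1}^La_s^kP_k(\omega),\qquad
\bm F=U(\omega,t)\,\frac{\bm A}{\omega},\label{dglap}
\end{equation}
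where $U$ is the evolution matrix and $\bm A=(A_q,A_g)^T$. We solve
Eq.~(\ref{dglap}) as it stands, without re-expansion in $a_s$.\footnote{For the
input $A_a(1-x)^{\nu_a}$ with $\nu_a\ge0$, $\bm A$ becomes a function of $\omega$,
holomorphic and bounded for ${\rm Re}\,\omega\ge-\delta>-1$, with the same value at
$\omega=0$. Sections~2 and 3 are unchanged.} The moment of $F_2$ is
$e_f(C_qF_q+C_gF_g)$, where $e_f$ is the mean squared quark charge and the Wilson
coefficients $C_a$ are kept through $L-1$ loops.

We use three known properties of the kernels. For $L\le4$ they follow from the
explicit results \cite{FP,VMV,4loop,VVM}. For larger $L$ only the first two are
needed, and we take them from high-energy and threshold factorization
\cite{CH,Kor}.

(i) The functions $P_k$ and $C_a$ are holomorphic for ${\rm Re}\,\omega>-1$, apart
from a pole at $\omega=0$. For $|{\rm Im}\,\omega|\to\infty$ the $C_a$ grow at most
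as powers of $\ln\omega$, and
$\gamma=-{\rm diag}(\Gamma_q,\Gamma_g)\ln\omega+O(a_s)$. We assume that the
truncated cusp ADs obey $\Gamma_a/a_s\ge{\rm const}>0$. This holds for $L\le4$, and
for any $L$ if the coupling is small enough.

(ii) With $u=12a_s/\omega$,
\begin{equation}
\gamma=g(u)\,\Pi+\omega B,\quad g(u)=\sum_{k=1}^Lg_ku^k,\quad
B=\sum_{k=1}^LB_k(\omega)u^k,\quad
\Pi=\begin{pmatrix}0&0\\ \kappa&1\end{pmatrix},\label{LL}
\end{equation}
where the $B_k$ are regular at $\omega=0$. The $g_k$ are the Taylor coefficients of
the solution of the BFKL relation $g=u\,(1+2\sum_{n\ge1}\zeta_{2n+1}g^{2n+1})$.
Lagrange inversion gives
\[
g_k=\frac1k\,[z^{k-1}]\,\bigl(1+2\zeta_3z^3+2\zeta_5z^5+\dots\bigr)^k .
\]
Thus $g_1=1$, $g_4=2\zeta_3$ and $g_2=g_3=g_5=0$. Also $g_k>0$ for $k\ge6$, because
$k-1$ is then a sum of odd numbers $\ge3$.

(iii) Up to terms $a_su^k\,O(\omega)$,
\begin{align}
\gamma_{qg}&=\tfrac{4f}{3}a_s\Bigl[1+\tfrac53u+\tfrac{14}9u^2
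+\bigl(\tfrac{82}{81}+2\zeta_3\bigr)u^3+\dots\Bigr],&
\gamma_{qq}&=\kappa\bigl(\gamma_{qg}-\tfrac{4f}3a_s\bigr),\nonumber\\
C_g&=\tfrac{2f}3a_s\bigl[1+c_1u+c_2u^2+\dots\bigr],&
C_q&=1+\kappa\bigl(C_g-\tfrac{2f}3a_s\bigr),\label{NLL}
\end{align}
with $c_1=43/9-2\zeta_2\approx1.49$ and $c_2\approx9.71$. The leading singularity of
$\gamma$ is $M/\omega$ for $L=2$ and $M/\omega^2$ for $L=3$, where, respectively,
\begin{equation}
M=a_s\begin{pmatrix}\frac{320f}{27}a_s&\frac{80f}3a_s\\[3pt]
\frac{16}3+\bigl(16-\frac{320f}{27}\bigr)a_s&12-\frac{244f}9a_s\end{pmatrix},\qquad
M=a_s^3\begin{pmatrix}\frac{896f}3\kappa&\frac{896f}3\\[3pt]
-\kappa E-\frac{32f}{27}&-E\end{pmatrix},\label{M}
\end{equation}
and $E\approx2675.85+157.27f$.

Let $\mu_\pm$ be the eigenvalues of $M$, with $|\mu_+|>|\mu_-|$. From
Eq.~(\ref{M}),
\begin{align*}
L=2:&\quad {\rm tr}\,M=12a_s-\tfrac{412f}{27}a_s^2,&
\det M&=-\tfrac{1280f}3\bigl(1+\tfrac f{81}\bigr)a_s^4,& \mu_-&<0<\mu_+,\\
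L=3:&\quad {\rm tr}\,M\approx-(2675.85+24.53f)a_s^3,&
\det M&=\tfrac{28672}{81}f^2a_s^6,& \mu_+&<\mu_-<0 .
\end{align*}
In both cases the right and left eigenvectors for $\mu_+$ are $(v_0,1)^T$ and
$(w_0,1)$, with
\begin{equation}
v_0=\frac{M_{qg}}{\mu_+-M_{qq}},\qquad w_0=\kappa-\frac{\mu_-}{M_{qg}}>\kappa,\qquad
1+w_0v_0=\frac{\mu_+-\mu_-}{\mu_+-M_{qq}}>0 .\label{vw}
\end{equation}

\subsection{Parton distributions and the structure function $F_2$}

\paragraph{A. Convergent series, any $L$.}
Choose $b>0$, for example $b=12\tau$, and put $\sigma=2\sqrt{bY}$. Let $\bm H_k$ be
the Laurent coefficients of $\bm H(\omega)=e^{-b/\omega}U\bm A$ at $\omega=0$. Then,
for every $0<\delta<1$,
\begin{equation}
\begin{pmatrix}f_q\\ f_g\end{pmatrix}
=\sum_{k=-\infty}^{\infty}\bm H_k\Bigl(\frac bY\Bigr)^{k/2}I_{|k|}(\sigma)
+O(x^\delta).\label{series}
\end{equation}
The series converges factorially in both directions for all $Y$; see
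Eq.~(\ref{tail}). The same formula holds for $F_2$ with
$\bm H\to e_f(C_qH_q+C_gH_g)$.

\paragraph{B. Closed form, $L\ne5$.}
Let $\gamma_+$ be the eigenvalue of $\gamma$ with the larger modulus at
$\omega\to0$. Define $b_j$ and $v$ by
\begin{equation}
\int_0^t\gamma_+\,dt'=b_0+\Phi(\omega)+O(\omega),\qquad
\Phi=\sum_{j=1}^m\frac{b_j}{\omega^j},\qquad
v(\omega)=\frac{\gamma_{qg}}{\gamma_+-\gamma_{qq}} .\label{bj}
\end{equation}
Here $m=1,1,2$ for $L=1,2,3$, and $m=L$ otherwise. For $L=3$, in this paragraph,
$\gamma_+$ in Eq.~(\ref{bj}) is replaced by $p=\gamma_{gg}+\kappa\gamma_{qg}$. The
Bessel functions are replaced by
\begin{equation}
\cI_k=\oint\frac{d\omega}{2\pi i}\,\omega^{k-1}e^{\omega Y+\Phi(\omega)}
=\sum_{l_1,\dots,l_m\ge0}\frac{Y^{n-k}}{(n-k)!}\prod_{j=1}^m\frac{b_j^{l_j}}{l_j!},
\qquad n=\sum_jjl_j\ge k .\label{Ik}
\end{equation}
The Ball--Forte variable $\rho>0$ and the error parameter $\varepsilon$ are defined
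by
\begin{equation}
Y=\sum_{j=1}^m\frac{jb_j}{\rho^{j+1}},\qquad \varepsilon=\frac{\tau\eta^2}\rho,\qquad
\eta=\begin{cases}\rho,&L\ne3,\\ \rho+\bar a_s^2/\rho,&L=3,\end{cases}\label{rho}
\end{equation}
where $\bar a_s$ is the largest coupling along the evolution.

Fix $\tau_1>0$. If $\tau\ge\tau_1$ and Eq.~(\ref{rho}) has a root with sufficiently
small $\varepsilon$, then
\begin{equation}
f_g=\cN\,\cI_0\,[1+O(\varepsilon)] .\label{main}
\end{equation}
The normalization is $\cN=A_+e^{b_0}$ for $L\neq2$, while for $L=2$
\begin{equation}
\cN=\frac{A_g+w_0A_q}{1+w_0v_0}\bigg|_{t=0}
\exp\Bigl[b_0-\int_0^t\frac{w_0\dot v_0}{1+w_0v_0}\,dt'\Bigr].\label{norm}
\end{equation}
For $L\le4$ one also has
\begin{equation}
f_q=v(\rho)f_g\,[1+O(\varepsilon)],\qquad
F_2=e_f\bigl[C_g(\rho)+C_q(\rho)v(\rho)\bigr]f_g\,[1+O(\varepsilon)],\label{mainq}
\end{equation}
and for $L\ge6$ one has $f_q/f_g=v(\rho)+O(\rho^2)$. The constants in these
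estimates do not depend on $x$ or $Q^2$. For $L\ne3$ the formulae therefore cover
both $x\to0$ at fixed $Q^2$ and the double limit with $\rho\tau\to0$.

At NNLO, Eqs.~(\ref{NLL}) and (\ref{mainq}) give
\begin{align}
F_2&=e_f\frac f9A_+e^{b_0}\Bigl[\cI_1+26a_s\cI_0+(568-144\zeta_2)a_s^2\cI_{-1}\Bigr]
[1+O(\varepsilon)],\label{nnlo}\\
\cI_k&=\sum_{l\ge0}\frac{b_2^l}{l!}\Bigl(\frac{b_1}Y\Bigr)^{k/2-l}
I_{|k-2l|}\bigl(2\sqrt{b_1Y}\bigr).\nonumber
\end{align}
With the coefficients of \cite{VMV}, $b_0=-(11+2f/27)\tau+O(T_2)$ and
\[
b_1\approx12\tau-\tfrac{412f}{27}T_2+(14214-380.7f-0.76f^2)T_3,\qquad
b_2\approx-(2675.85+24.53f)T_3 .
\]
At fixed $\tau$, Eq.~(\ref{nnlo}) applies for $\bar a_s^{4/3}\ll\rho\ll1$. This
window includes a region where $|b_2|/\rho^2$ is large, so that the double pole is
not a small correction.

At N$^3$LO put $p'=\gamma_{qq}-\kappa\gamma_{qg}$ and
$\Delta=\gamma_{qg}(\gamma_{gq}+\kappa\gamma_{qq}-\kappa p)$. The characteristic
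equation is $(\gamma_+-p)(\gamma_+-p')=\Delta$, with $p\sim\omega^{-4}$,
$p'=O(\omega^{-2})$ and $\Delta=O(\omega^{-6})$. Hence
\begin{equation}
\gamma_+=p+\frac{\Delta}{p-p'}-\frac{\Delta^2}{p^3}+O(\omega^2),\label{n3lo}
\end{equation}
which expresses $b_0,\dots,b_4$ through the kernels of \cite{4loop}. The two highest
coefficients come from $p$ alone. With the small-$x$ terms of \cite{BM},
\begin{equation}
b_4=41472\,\zeta_3T_4,\qquad b_3\approx-(213824-1505.7f)\,T_4 .\label{b4}
\end{equation}
For $L=4$ and $L\ge6$, Eq.~(\ref{main}) gives, as $x\to0$ at fixed $Q^2$,
\begin{equation}
\ln f_g\sim\frac{L+1}L\bigl(12^LLg_LT_L\bigr)^{1/(L+1)}\,Y^{L/(L+1)} .\label{growth}
\end{equation}
At N$^3$LO the same law holds for $f_q$ and $F_2$, and
$f_q/f_g\sim(f/9)[1+41/(81\zeta_3)]\rho$.

\paragraph{C. NNLO at fixed $Q^2>Q_0^2$ and $x\to0$.}
Let $\tilde b_j$ be the coefficients (\ref{bj}) of the true eigenvalue $\gamma_+$,
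so that $\tilde b_2=\int_0^t\mu_+dt'<0$. Let $\tilde\cN$ be given by
Eq.~(\ref{norm}) with $b_0\to\tilde b_0$; here $\dot v_0=0$. Put
$r=(2|\tilde b_2|/Y)^{1/3}$. Then
\begin{gather}
f_g=\tilde\cN W_0,\qquad f_q=v_0\tilde\cN W_0,\qquad
F_2=8e_ffc_1a_s^2(1+\kappa v_0)\tilde\cN W_{-1},\label{osc}\\
W_k=r^k\sqrt{\frac2{3\pi rY}}\,
\exp\Bigl[\frac{3rY}4+\frac{\tilde b_1}{2r}-\frac{\tilde b_1^2}{12\tilde b_2}\Bigr]
\Bigl\{\cos\Bigl[\frac{3\sqrt3\,rY}4-\frac{\sqrt3\,\tilde b_1}{2r}
+\frac{(2k-1)\pi}6\Bigr]+O(r)\Bigr\},\nonumber
\end{gather}
where each quantity has its own $O(r)$ term. Note that
$1+\kappa v_0=\mu_+/(\mu_+-M_{qq})>0$. Since $v_0<0$ ($v_0\approx-0.36$ for $f=4$),
quarks and gluons oscillate with opposite signs.

The loss of positivity does not depend on the input being flat. Suppose only that
the input and its $Y$-derivative are bounded by ${\rm const}\cdot\exp(Y^\xi)$ with
some $0<\xi<2/3$. Then, at every $Q^2>Q_0^2$, each of $f_q$, $f_g$ and $F_2$ either
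vanishes identically or changes sign at arbitrarily small $x$.

\subsection{Effective slopes}

We define $\lambda^{\rm eff}_i=\partial\ln f_i/\partial Y$ for $f_i=f_g,f_q,F_2$,
omitting the $O(x^\delta)$ term of Eq.~(\ref{series}). Let $R_g=1$, $R_q=v$,
$R_{F_2}=C_g+C_qv$, and
\[
k_i=\frac{d\ln R_i}{d\ln\omega}\Big|_{\omega=\rho},\qquad
\Psi_2=\sum_jj(j+1)\frac{b_j}{\rho^j},\qquad
\Psi_3=\sum_jj(1-j^2)\frac{b_j}{\rho^j}.
\]
Wherever Eq.~(\ref{main}) or (\ref{mainq}) holds,
\begin{equation}
\lambda_i^{\rm eff}=\rho-\frac\rho{\Psi_2}
\Bigl[k_i+\frac12-\frac{\Psi_3}{2\Psi_2}\Bigr]+O\Bigl(\frac\varepsilon Y\Bigr).
\label{slope}
\end{equation}
For $L\ne3$ and $x\to0$ at fixed $Q^2$ this becomes
\begin{equation}
\lambda_i^{\rm eff}=\rho-\frac{m+2k_i}{2(m+1)Y}+O\Bigl(\frac\rho Y\Bigr),
\label{slope2}
\end{equation}
with $k_g=0$ and $(k_q,k_{F_2})=(1,1),\,(0,0),\,(1,-2)$ for $L=1,2,4$. In particular,
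at N$^3$LO the slopes of $f_g$, $f_q$ and $F_2$ are $\rho-2/(5Y)$, $\rho-3/(5Y)$ and
$\rho$, where
\begin{equation}
\rho=\Bigl(\frac{4b_4}Y\Bigr)^{1/5}+\frac{3b_3}{20b_4}\Bigl(\frac{4b_4}Y\Bigr)^{2/5}
+O(Y^{-3/5}).
\end{equation}

\section{Derivation of the results}

The tools are classical: adiabatic diagonalization of linear systems, Laplace's
method, and a positivity argument of Landau's type for Laplace transforms
\cite{books}. Below, $c$ and $C$ denote positive constants.

\subsection{The Bessel series}

The evolution matrix is given by the Dyson series
\begin{equation}
U=\sum_{n\ge0}\ \sum_{k_1,\dots,k_n=1}^LP_{k_n}\cdots P_{k_1}
\int_{0<t_1<\dots<t_n<t}\ \prod_{i=1}^na_s^{k_i}(t_i)\,dt_i .\label{dyson}
\end{equation}
On compact subsets of $\{{\rm Re}\,\omega>-1,\ \omega\ne0\}$ the $n$th term is
bounded by $(C\tau)^n/n!$. So $U$ is holomorphic there, and the $\bm H_k$ can be
computed term by term from the Laurent coefficients of the $P_k$.

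By property (i), for $-\delta\le{\rm Re}\,\omega\le1$ and large $|\omega|$ the
Hermitian part of $\gamma$ is at most $a_s(C-c\ln|\omega|)$. Hence
$\|U\|\le e^{C\tau}|\omega|^{-c\tau}$. The inverse Mellin integral converges
absolutely, and its contour can be moved to the left:
\begin{equation}
\begin{pmatrix}f_q\\ f_g\end{pmatrix}
=\oint\frac{d\omega}{2\pi i\omega}\,e^{\omega Y}U\bm A
+\int_{{\rm Re}\,\omega=-\delta}\frac{d\omega}{2\pi i\omega}\,e^{\omega Y}U\bm A .
\label{res}
\end{equation}
The last term is $O(x^\delta e^{C\tau})$, uniformly for $\tau\ge\tau_1$. Wilson
coefficients add only logarithms to its integrand.

In the first term we insert $U\bm A=e^{b/\omega}\sum_k\bm H_k\omega^k$ and use the
generating function of the $I_k$. This gives Eq.~(\ref{series}). Let $H_r$ be the
maximum of $\|\bm H\|$ on a circle $|\omega|=r<1$. Cauchy's inequality and
$I_k(\sigma)\le(\sigma/2)^kI_0(\sigma)/k!$ bound the terms with indices $k\ge0$ and
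$-k$ by
\begin{equation}
H_rI_0(\sigma)\,\frac{(b/r)^k}{k!}\qquad\text{and}\qquad
H_rI_0(\sigma)\,\frac{(rY)^k}{k!},\label{tail}
\end{equation}
respectively. This proves A.

\subsection{Separation of the ``$+$'' component}

With $w=\gamma_{gq}/(\gamma_+-\gamma_{qq})$, the kernel is diagonalized by
\[
V=\begin{pmatrix}v&1\\1&-w\end{pmatrix},\qquad
V^{-1}=\frac1{1+wv}\begin{pmatrix}w&1\\1&-v\end{pmatrix}.
\]
The vector $\bm z=(z_+,z_-)^T=V^{-1}U\bm A$ obeys
$\dot{\bm z}=[{\rm diag}(\gamma_+,\gamma_-)-K]\bm z$, where $K=V^{-1}\dot V$ and
$K_{++}=w\dot v/(1+wv)$. If $V$ and $V^{-1}$ are bounded, it follows that
\begin{equation}
\|U\|\le C\exp\int_0^t\bigl(\max_\pm{\rm Re}\,\gamma_\pm+\|K\|\bigr)dt'.\label{bound}
\end{equation}

Suppose in addition that $\omega$ is small, $\tau\ge\tau_1$, $|z_+(0)|\ge c$, and
\begin{equation}
{\rm Re}(\gamma_+-\gamma_-)\ge\frac{ca_s}{|\omega|},\qquad \|K\|\le Ca_s\chi ,
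\label{gap}
\end{equation}
for a function $\chi(t)$ with $|\omega|\le\chi\le C$ and $|\dot\chi|\le Ca_s\chi$. We
claim that
\begin{equation}
U\bm A=z_+(0)\exp\Bigl[\int_0^t(\gamma_+-K_{++})\,dt'+O(|\omega|\tau)\Bigr]
\begin{pmatrix}v+O(|\omega|\chi)\\ 1\end{pmatrix}.\label{adiab}
\end{equation}
Indeed, $y=z_-/z_+$ satisfies the Riccati equation
\[
\dot y=-(\gamma_+-\gamma_-)y-K_{-+}+(K_{++}-K_{--})y+K_{+-}y^2 .
\]
As long as $|y|\le|y(0)|+1$, we have $d|y|/dt\le-ca_s|y|/|\omega|+Ca_s\chi$. For small
$\omega$ this keeps $y$ inside that disc. Integrating, and using
$\chi(t')\le\chi(t)e^{C[\tau(t)-\tau(t')]}$, we get
\[
|y(t)|\le Ce^{-c\tau(t)/|\omega|}+C|\omega|\chi(t).
\]
Thus $y=O(|\omega|\chi)$ at the final scale, and $\int K_{+-}y\,dt'=O(|\omega|\tau)$.
Equation~(\ref{adiab}) now follows from $\dot z_+/z_+=\gamma_+-K_{++}-K_{+-}y$.

\subsection{The moments near $\omega=0$}

Let $\theta_0=\pi/(3L)$ and $|\omega|=r$. Take $\eta$ and $\varepsilon$ from
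Eq.~(\ref{rho}) with $\rho\to r$, and let $\varepsilon$ be small. Then
$\eta\le\varepsilon/\tau_1$ is also small. We show that there are $G_j\ge0$, with sum
$G\ge c\tau/r$, such that
\begin{align}
b_jr^{-j}&=G_j+O(\eta G)\quad(j\ge1),\qquad b_0=O(\tau),\label{P1}\\
\|U\|&\le Ce^{(1+C\eta)G}\quad\text{for all }\arg\omega,\label{P2}\\
U\bm A&=\cN e^{\Phi}\,[1+O(\varepsilon)]\,\bigl(v+O(r\chi),\,1\bigr)^T
\quad\text{for }|\arg\omega|\le\theta_0 .\label{P3}
\end{align}
The matrix $\Pi$ is a projector with the simple eigenvalues $1$ and $0$. For a small
matrix $X$, the eigenvectors of $\Pi+X$ are therefore holomorphic in $X$, and its
large eigenvalue is $1+{\rm tr}\,\Pi X+O(\|X\|^2)$. We may use a fixed norm in which
$\|\Pi\|=1$.

\paragraph{$L=1$, $L=4$ and $L\ge6$.}
Take $G_j=12^jg_jT_jr^{-j}$ and $\chi=r$. Since $g_1,g_L>0$ and $g_k\ge0$, we have
$|u|^k\le Cg(|u|)$ for $1\le k\le L$. Hence $\|\gamma\|\le(1+Cr)g(|u|)$, which gives
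Eq.~(\ref{P2}).

In the sector $|\arg u|\le\theta_0$ we have ${\rm Re}\,g(u)\ge g(|u|)/2$. Also
$|g(u)|\ge g(|u|)/2$ for $|u|\ge u_0$, if $u_0\ge1$ is large enough. Treat $u$ and
$\omega$ as independent variables. In both regions $\gamma=g(u)(\Pi+X)$, with $X$ and
$u\partial_uX$ of order $\omega$. So Eq.~(\ref{gap}) holds in the sector,
$z_+(0)=A_++O(r)$, and
\[
\gamma_+=g(u)+\omega\,{\rm tr}\,\Pi B+\omega^2S(u,\omega),\qquad |S|\le Cg(|u|),
\]
with $S$ holomorphic. Expanding at $u=\infty$, write
$S=\sum_{k=1}^LS_k(\omega)u^k+\tilde S$. The $S_k$ are holomorphic and bounded. The
remainder $\tilde S$ is bounded for $|u|\ge u_0$, and is $O(|u|)$ in the rest of the
sector. Thus $\omega^2\tilde S=O(a_sr)$ uniformly in $a_s$, and this term does not
contribute to the $b_j$. We obtain
\[
\gamma_+=\sum_{k=1}^Lu^k\bigl[g_k+\omega h_k(\omega)\bigr]+O(a_sr),
\]
where the $h_k$ are holomorphic and independent of $a_s$. The non-positive powers of
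$\omega$ in this sum give Eq.~(\ref{P1}), and the positive powers are $O(a_sr)$.
Since $\int K_{++}dt'=O(r\tau)$, Eq.~(\ref{adiab}) gives Eq.~(\ref{P3}).

\paragraph{$L=2$.}
Take $G=G_1=b_1/r$ and $\chi=r+a_s$. The matrix $\omega\gamma/a_s$ is holomorphic in
$\omega$ and linear in $a_s$. At $\omega=0$ its trace and its $gg$ entry are bounded
below by a positive constant for $0\le a_s\le1/(4\pi)$, and its determinant is not
positive. Hence $V$ and $V^{-1}$ are smooth and bounded for small $\omega$, and
\[
\gamma_\pm=\mu_\pm/\omega+O(a_s),\qquad K=O(a_s^2),\qquad K-K|_{\omega=0}=O(a_s^2r).
\]
The positive powers of $\omega$ in $\gamma_+$ are $O(a_sr)$. So Eq.~(\ref{P1}) holds,
Eq.~(\ref{bound}) gives (\ref{P2}), and Eq.~(\ref{adiab}) gives (\ref{P3}) with the
normalization (\ref{norm}). The condition $|z_+(0)|\ge c$ follows from
Eq.~(\ref{vw}).

\paragraph{$L=3$.}
Take $G=G_1=12\tau/r$, $G_2=0$ and $\chi=r+a_s^2/r\le\eta$. Note that $2a_s\le\chi$.
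Because $g_2=g_3=0$, we have $\gamma=u(\Pi+X)$, with $X$ and
$a_s\partial X/\partial a_s$ of order $\chi$. This gives Eqs.~(\ref{P1}) and
(\ref{P2}). It also gives Eq.~(\ref{gap}) in the sector, with $\gamma_+$ understood as
the eigenvalue close to $u$. That eigenvalue equals
\[
{\rm tr}\,\Pi\gamma+O(|u|\chi^2)=p+O(a_s\eta^2/r).
\]
Its integral is $b_0+\Phi+O(\varepsilon)$. Moreover
$\int K_{++}dt'=O(\eta\tau)=O(\varepsilon)$ and $z_+(0)=A_++O(\eta)$. So
Eq.~(\ref{adiab}) again gives Eq.~(\ref{P3}).

\subsection{Inversion to $x$-space}

Put $\Psi=\omega Y+\Phi$ and $D=\omega\,d/d\omega$. Equation~(\ref{rho}) says that
$D\Psi(\rho)=0$, and then $D^n\Psi(\rho)=\Psi_n$ for $n=2,3$. By Eq.~(\ref{P1}), the
sum in Eq.~(\ref{rho}) is decreasing where $\varepsilon$ is small, so the root is
unique there. Equation~(\ref{P1}) also shows that $\rho Y$ and $\Psi_2$ lie between
$cG$ and $CG$, and that all higher derivatives are $O(G)$.

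We take the circle $\omega=\rho e^{i\theta}$ in Eq.~(\ref{res}). Using
$b_j\rho^{-j}\ge-C\eta G$ and $1-\cos j\theta\le j^2(1-\cos\theta)$, we get
\begin{equation}
{\rm Re}\,\Psi(\omega)-\Psi(\rho)
=-\rho Y(1-\cos\theta)-\sum_j\frac{b_j}{\rho^j}(1-\cos j\theta)
\le-cG(1-\cos\theta).\label{decay}
\end{equation}
By Eq.~(\ref{P2}), the arc $|\theta|\ge\theta_0$ contributes $O(e^{\Psi(\rho)-cG})$.
Since $G\ge c\tau/\rho$, this is negligible even when multiplied by $e^{C\tau}$ and by
powers of $1/\rho$. So is the last term of Eq.~(\ref{res}).

Let $h$ be holomorphic for $\rho/2\le|\omega|\le2\rho$, $|\arg\omega|\le\theta_0$.
Equation~(\ref{decay}), Cauchy's estimates and Laplace's method give
\begin{equation}
\int_{-\theta_0}^{\theta_0}\frac{d\theta}{2\pi}\,h\,e^\Psi
=\frac{e^{\Psi(\rho)}}{\sqrt{2\pi\Psi_2}}
\Bigl[h(\rho)+O\Bigl(\frac{\sup|h|}G\Bigr)\Bigr],\qquad \frac1G=O(\rho).
\label{laplace}
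\end{equation}
The choice $h=\omega^k$ evaluates $\cI_k$ and shows that
$\cI_k=\rho^k\cI_0[1+O(\rho)]$. The choice $h=e^{-\Phi}U\bm A/\cN$, with
Eq.~(\ref{P3}) and $v=O(\chi)$, gives Eq.~(\ref{main}) and
$f_q/f_g=v(\rho)+O(\rho\chi)$.

For $L\le4$ the coefficients in Eq.~(\ref{NLL}) are positive. Hence $v(\rho)\ge c\chi$,
there is no cancellation in $C_g+C_qv$ at $\omega=\rho$, and
$\sup|R_i|\le CR_i(\rho)$. This proves Eq.~(\ref{mainq}) and completes B.

The derivative $\partial/\partial Y$ inserts a factor $\omega$ into the integral. So
$\lambda^{\rm eff}-\rho$ is the mean of $\rho(e^{i\theta}-1)$ with the weight
\[
h\,e^\Psi=h(\rho)\,e^{\Psi(\rho)-\Psi_2\theta^2/2}
\Bigl[1+i\theta\,\frac{Dh}h-\frac i6\Psi_3\theta^3+\dots\Bigr].
\]
The Gaussian moments $\langle\theta^2\rangle=1/\Psi_2$ and
$\langle\theta^4\rangle=3/\Psi_2^2$ give
\[
\lambda^{\rm eff}-\rho=-\frac\rho{\Psi_2}
\Bigl[\frac{Dh}h+\frac12-\frac{\Psi_3}{2\Psi_2}+O(1/G)\Bigr].
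\]
By Eq.~(\ref{P3}) and Cauchy's estimate, $Dh/h=k_i+O(\varepsilon)$ at $\omega=\rho$.
This is Eq.~(\ref{slope}). At fixed $Q^2$ and $L\neq3$ the term $j=m$ dominates as
$x\to0$. Up to relative corrections $O(\rho)$ we then have
$\Psi(\rho)=(1+1/m)\rho Y$, $\Psi_2=(m+1)\rho Y$ and $\Psi_3=(1-m)\Psi_2$. These give
Eqs.~(\ref{growth}) and (\ref{slope2}).

\subsection{Oscillations at NNLO}

Now $t>0$ is fixed, and constants may depend on it. The matrix $\omega^2\gamma$ is
holomorphic at $\omega=0$. There it has distinct eigenvalues and $t$-independent
eigenvectors. So $V$ and $V^{-1}$ are bounded for all small $\omega$, $K=O(\omega)$,
and $\gamma_\pm=\mu_\pm/\omega^2+O(1/\omega)$. The ratio $\nu=\mu_-/\mu_+$ is a
constant in $(0,1)$.

Put $\omega=rz$, and note that $rY=2|\tilde b_2|/r^2$. For $|z|$ of order one,
Eq.~(\ref{bound}) gives
\[
\|e^{\omega Y}U\|\le\exp\bigl[rY\max(\phi_1,\phi_\nu)+O(1/r)\bigr],\qquad
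\phi_\nu={\rm Re}\Bigl(z-\frac\nu{2z^2}\Bigr).
\]
A full circle is not a suitable contour, because the ``$-$'' component would dominate
near $z=1$. We use the arc $z=e^{i\theta}$, $\pi/4\le|\theta|\le\pi$, closed by the
chord ${\rm Re}\,z=1/\sqrt2$. On the chord ${\rm Re}\,z^{-2}\ge0$, so
$\phi_1,\phi_\nu\le1/\sqrt2<3/4$. On the arc
\[
\phi_1=\frac34-\Bigl(\cos\theta-\frac12\Bigr)^2,\qquad
\phi_\nu=(1-\nu)\cos\theta+\nu\phi_1\le\frac{1-\nu}{\sqrt2}+\frac{3\nu}4<\frac34 .
\]
Up to exponentially smaller terms, only neighbourhoods of $\theta=\pm\pi/3$
contribute.

There ${\rm Re}\,\omega^{-2}\le-c/r^2$, so Eq.~(\ref{gap}) holds with $\chi=1$.
Equation~(\ref{adiab}) gives
\[
U\bm A=\tilde\cN\,e^{\tilde b_1/\omega+\tilde b_2/\omega^2}
\bigl[(v_0,1)^T+O(r)\bigr].
\]
Let $\omega_0=re^{i\pi/3}$, so that $\omega_0^3Y=2\tilde b_2$. At
$\omega=\omega_0e^{i\varphi}$ the exponent, including $\omega Y$, equals
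\[
\frac32\omega_0Y+\frac{\tilde b_1}{\omega_0}-\frac{i\tilde b_1}{\omega_0}\varphi
-\frac32\omega_0Y\varphi^2+O\Bigl(\frac{|\varphi|^3}{r^2}+\frac{\varphi^2}r\Bigr).
\]
The Gaussian has a width of order $r$. With an extra factor $\omega^k$, this saddle
contributes
\[
\frac{\omega_0^k}{\sqrt{6\pi\omega_0Y}}
\exp\Bigl[\frac32\omega_0Y+\frac{\tilde b_1}{\omega_0}
-\frac{\tilde b_1^2}{12\tilde b_2}\Bigr][1+O(r)] .
\]
Adding the complex conjugate gives $W_k$. For $F_2$ we use
$(C_q,C_g)=8fc_1a_s^2(\kappa,1)/\omega+O(1)$. This proves Eq.~(\ref{osc}).

Consider finally an input bounded by $C\exp(Y^\xi)$. For small $\omega$ in the sector
$|\arg\omega|\le\pi/8$ its moment is $O(\exp[C|\omega|^{-\xi/(1-\xi)}])$, and
$\xi/(1-\xi)<2$. Since \emph{both} $\mu_\pm$ are negative, Eq.~(\ref{bound}) gives
$\|U\|\le Ce^{-c/|\omega|^2}$ in this sector.

Let $\psi(Y)$ be any of $f_q$, $f_g$, $F_2$ at the scale $Q^2$. The bound on the
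derivative of the input makes its moment $O(1/|\omega|)$ on vertical lines. As in
Section~3.1, $\psi$ is then continuous and its Laplace transform converges absolutely
for ${\rm Re}\,\omega>0$. By the two bounds above, the transform vanishes faster than
any power of $\omega$ in the sector. By Cauchy's formula so do its derivatives on the
real axis:
\[
\lim_{\omega\to0^+}\int_0^\infty Y^n\psi(Y)\,e^{-\omega Y}dY=0,\qquad n=0,1,\dots
\]
Suppose that $\psi$ has one sign for $Y\ge Y_1>0$. Monotone convergence gives
\[
\int_{Y_1}^\infty Y^n|\psi|\,dY=\Bigl|\int_0^{Y_1}Y^n\psi\,dY\Bigr|\le CY_1^n .
\]
Letting $n\to\infty$ shows that $\psi=0$ for $Y>Y_1$. All moments of $\psi$ on
$[0,Y_1]$ then vanish, so $\psi\equiv0$. This completes C.

\section{Comparison with earlier results}

At LO, $b_1=12s/\beta_0$, $b_0=-[1+20f/(27\beta_0)]s$ and $v=f\omega/9+O(\omega^2)$.
Equations~(\ref{main}), (\ref{mainq}) and (\ref{slope2}) then reduce to the ``$+$''
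components and to the slopes $\rho-1/(4Y)$ and $\rho-3/(4Y)$ of \cite{KP,HT,IK}. The
``$-$'' component, which matters at moderate $Q^2$ \cite{Munich}, and all the
$O(\rho)$ terms omitted in those papers are contained in Eq.~(\ref{series}).

At NLO, expansion in the coupling gives
\begin{gather*}
\mu_+=12a_s-\frac{412f}{27}a_s^2+\frac{320f}9\Bigl(1+\frac f{81}\Bigr)a_s^3+\dots,
\qquad v_0=\frac{20f}9a_s+\dots,\\
\cN e^{-b_0}=\Bigl[1-\frac{80f}{81}a_s(Q^2)\Bigr]A_+
+\kappa\Bigl(3+\frac f{27}\Bigr)a_s(Q_0^2)A_q+\dots
\end{gather*}
The first two terms of $\mu_+$, the coefficient in $v_0$ and both corrections to the
normalization agree with Eqs.~(25)--(28) of \cite{HT}, which were obtained by
perturbative diagonalization. The $a_s^3$ term is beyond NLO accuracy. It is needed,
however, for the asymptotics of the exact two-loop solution, because it enters the
argument of the Bessel function.

The first two terms of Eq.~(\ref{nnlo}) reproduce the NLO combination
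$\rho I_1+26a_sI_0$ of \cite{HT,Kot12} when $b_2=0$. The three-loop double pole first
slows the rise of $F_2$ and eventually makes $F_2$ negative. The close agreement of LO
and NLO stressed in \cite{IK} therefore does not extend to NNLO as $x\to0$. The
``frozen'' and analytic couplings change the numbers $T_k$ but not the signs of
$\mu_\pm$, so they cannot prevent this. The oscillations are an effect of the
truncation, and the four-loop term removes them at asymptotically small $x$.

In the HERA range $\rho$ is not small. The LO value is about $0.4$ for $s=0.75$ and
$x=10^{-3}$, and at this $\rho$ the term $b_3/\rho^3$ exceeds $b_4/\rho^4$ in modulus,
in line with \cite{BV}. We have not evaluated the constants in the error estimates of
B and C. A comparison with HERA data should therefore use the convergent series
(\ref{series}), which does not require small $\rho$.

\section{Conclusions}

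We have extended the generalized DAS approach beyond NLO. The PDFs and $F_2$ are given
at any loop order by a convergent Bessel series with an error $O(x^\delta)$ for every
$\delta<1$. At NNLO and N$^3$LO we have obtained closed forms, with their normalization
and effective slopes. As $x\to0$, the Bessel-like behaviour holds at one and two loops.
It is replaced by oscillations at three loops, and by the growth (\ref{growth}) at four
loops and at all orders from six on.

The closed asymptotics at five loops remains open. There $g_5=0$, and the answer depends
on the next-to-leading logarithmic term of the five-loop $P_{gq}$, which to our
knowledge has not been calculated. The natural next step is a fit of
Eq.~(\ref{series}) to the combined HERA data \cite{HERA} at NNLO and N$^3$LO.

\begin{thebibliography}{99}
\bibitem{HERA} H1 and ZEUS Collaborations, Eur. Phys. J. C {\bf 75} (2015) 580.
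\bibitem{VMV} A. Vogt, S. Moch and J.A.M. Vermaseren, Nucl. Phys. B {\bf 691} (2004)
129.
\bibitem{4loop} T. Gehrmann, A. von Manteuffel, M. Schneider, V. Sotnikov and
T.-Z. Yang, arXiv:2612.35710; T. Gehrmann, A. von Manteuffel, V. Sotnikov and
T.-Z. Yang, arXiv:2604.09534 and arXiv:2609.37563.
\bibitem{DGLAP} V.N. Gribov and L.N. Lipatov, Sov. J. Nucl. Phys. {\bf 15} (1972) 438;
G. Altarelli and G. Parisi, Nucl. Phys. B {\bf 126} (1977) 298; Yu.L. Dokshitzer,
Sov. Phys. JETP {\bf 46} (1977) 641.
\bibitem{Rujula} A. De R\'ujula {\it et al.}, Phys. Rev. D {\bf 10} (1974) 1649.
\bibitem{BF1} R.D. Ball and S. Forte, Phys. Lett. B {\bf 335} (1994) 77.
\bibitem{Munich} L. Mankiewicz, A. Saalfeld and T. Weigl, hep-ph/9612297.
\bibitem{KP} A.V. Kotikov and G. Parente, Nucl. Phys. B {\bf 549} (1999) 242.
\bibitem{HT} A.Yu. Illarionov, A.V. Kotikov and G. Parente, hep-ph/0402173.
\bibitem{IK} A.Yu. Illarionov and A.V. Kotikov, arXiv:1202.4299.
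\bibitem{Cvetic} G. Cveti\v{c}, A.Yu. Illarionov, B.A. Kniehl and A.V. Kotikov,
Phys. Lett. B {\bf 679} (2009) 350.
\bibitem{ShiSo} D.V. Shirkov and I.L. Solovtsov, Phys. Rev. Lett. {\bf 79} (1997) 1209.
\bibitem{recent} {\it Parametrizations of collinear and $k_T$-dependent parton densities
in a proton}, arXiv:2210.17396; {\it $Q^2$-evolution of parton densities at small $x$
values with the Abelian decomposition of QCD}, arXiv:2612.09520.
\bibitem{Kot12} A.V. Kotikov, arXiv:1212.3733; see footnote 13 and Appendix A.
\bibitem{BF2} R.D. Ball and S. Forte, hep-ph/9501231.
\bibitem{FRT} J.R. Forshaw, R.G. Roberts and R.S. Thorne, Phys. Lett. B {\bf 356} (1995)
79.
\bibitem{CCSS} M. Ciafaloni, D. Colferai, G.P. Salam and A.M. Sta\'sto, hep-ph/0311325.
\bibitem{BV} J. Bl\"umlein and A. Vogt, hep-ph/9712546.
\bibitem{FP} W. Furmanski and R. Petronzio, Phys. Lett. B {\bf 97} (1980) 437.
\bibitem{VVM} J.A.M. Vermaseren, A. Vogt and S. Moch, Nucl. Phys. B {\bf 724} (2005) 3.
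\bibitem{CH} T. Jaroszewicz, Phys. Lett. B {\bf 116} (1982) 291; S. Catani and
F. Hautmann, Nucl. Phys. B {\bf 427} (1994) 475.
\bibitem{Kor} G.P. Korchemsky, Mod. Phys. Lett. A {\bf 4} (1989) 1257.
\bibitem{BM} M. Bonvini and S. Marzani, arXiv:1805.06460; S. Moch, B. Ruijl, T. Ueda,
J. Vermaseren and A. Vogt, arXiv:2310.05744.
\bibitem{books} W. Wasow, {\it Asymptotic Expansions for Ordinary Differential
Equations} (Wiley, 1965); F.W.J. Olver, {\it Asymptotics and Special Functions}
(Academic Press, 1974); D.V. Widder, {\it The Laplace Transform} (Princeton, 1941).
\end{thebibliography}

\end{document}
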